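\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\def\gn{\mathfrak{n}}
\def\gz{\mathfrak{z}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\H{\mathbb{H}}
\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\bi{\mathbf{i}}
\def\bg{\mathbf{g}}
\def\Re{{\rm Re\,}}
\def\tr{{\rm tr\,}}
\def\proof{\noindent{\bf Proof.} }
\def\qed{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Limits of Commutative Nilmanifolds \\ with Centers of Unbounded Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
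\begin{document}
\maketitle

\begin{abstract}
Let $(G,K)=\varinjlim\,(G_n,K_n)$ be a direct limit of Gelfand pairs
$G_n=N_n\rtimes K_n$, with $N_n$ nilpotent and $K_n$ connected. Wolf studied
the representation of $G$ on $\varinjlim L^2(G_n/K_n)$ for certain systems
with $\dim[\gn_n,\gn_n]$ bounded, and expected that bound to be unnecessary.
We show that such limits always exist and are always multiplicity free.
One of them is a direct integral of direct limits of irreducible
representations if and only if $S(\gn_n)^{G_n}\subset S(\gn_{n+1})^{G_{n+1}}$
for large $n$. This condition fails for the five series of irreducible pairs
with unbounded center. For those series we find all the spherical functions
of $(G,K)$, as explicit infinite products, and we determine and decompose
every limit that has a cyclic $K$--fixed vector.
\end{abstract}

\section{Introduction}\label{sec1}

A homogeneous space $G/K$ with compact isotropy is commutative, and $(G,K)$
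is a Gelfand pair, when the representation of $G$ on $L^2(G/K)$ is
multiplicity free. A direct limit $\varinjlim G_n/K_n$ of such spaces usually
has no invariant measure. Wolf's substitute for $L^2(G/K)$ is a direct limit
of the Hilbert spaces $L^2(G_n/K_n)$ along equivariant isometries. We call
any such limit a {\sl regular limit}.
\medskip

The main results of \cite{W2}, Theorems 5.10, 9.10, 9.17 and 9.20, concern
several lists of direct systems of commutative nilmanifolds
$(N_n\rtimes K_n)/K_n$. They assert that a certain regular limit is a
multiplicity free direct integral of {\sl lim--irreducible} representations,
that is, of direct limits of irreducible representations of the $G_n$. In
those lists $\{K_n\}$ is parabolic, $N_n$ has square integrable
representations, and $\dim[\gn_n,\gn_n]$ is bounded. Wolf suggested that the
bound should be unnecessary. The sequel \cite{W3} still assumes square
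integrability and constant centers, and we know of no work that removes them.
\medskip

Here we drop all three hypotheses. The two halves of Wolf's conclusion
turn out to behave differently.
\begin{enumerate}
\item Regular limits exist, and all of them are multiplicity free, for every
strict direct system of Gelfand pairs of Lie groups (Theorem \ref{mf}).
\item For nilmanifolds with $K_n$ connected, some regular limit is a direct
integral of lim--irreducible representations if and only if, for large $n$,
every $G_n$--invariant element of the symmetric algebra $S(\gn_n)$ is
$G_{n+1}$--invariant (Theorem \ref{criterion}). The decomposition is then
explicit. Boundedness of $\dim[\gn_n,\gn_n]$ is neither necessary nor
sufficient for this, and four of the systems in \cite[Theorem 9.20]{W2} need
a correction (Remark \ref{examples}).
\item The criterion fails for all five unbounded series of Vinberg's
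classification, among them the free $2$--step nilpotent groups. For these we
classify the spherical representations of $G$ (Theorem \ref{spherical}) and
determine exactly which direct integrals of them are regular limits
(Theorem \ref{regular}).
\end{enumerate}

Section \ref{sec2} contains the first result. It is soft: the commutativity
argument is that of Kerov, Olshanski and Vershik
\cite[Proposition 5.1.1]{KOV} for the infinite symmetric group, also used by
Rabaoui \cite{R}. Section \ref{sec3} collects the finite dimensional theory,
and Section \ref{sec4} proves the criterion without appeal to any
classification.
\medskip

Section \ref{sec5} follows the approximation method of Olshanski and Vershik
\cite{O}, \cite{OV}, with a Gaussian computation in place of their
expansions in Schur functions. On the center, our spherical functions are of
the kind found by Pickrell \cite{Pi} and in \cite{OV} for infinite Cartan
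motion groups. Heisenberg groups were treated by Faraut \cite{Fa}, and the
finite dimensional spherical functions are studied in \cite{BJR1},
\cite{Fi} and \cite{BR}. In Section \ref{sec6} we build regular limits from a
cyclic $K$--fixed vector, as is done in \cite{KOV}.
\medskip

We do not consider the two--sided space $L^2(G)$ of \cite{W2}. For systems
that fail the criterion and are not among the five series, we obtain only the
abstract decomposition of Theorem \ref{mf}.

\section{Direct Limits of Regular Representations}\label{sec2}

In a {\sl strict direct system} $\{(G_n,K_n)\}$ each $G_n$ is a second
countable Lie group, closed in $G_{n+1}$, and $K_n=G_n\cap K_{n+1}$ is
compact. Put $G=\bigcup G_n$ and $K=\bigcup K_n$. Representations are unitary,
on separable Hilbert spaces. Continuity on $G$ means continuity on each $G_n$.

\begin{definition}{\rm
A {\bf regular limit} is a representation of $G$ on
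$\varinjlim\{L^2(G_n/K_n),\zeta_n\}$, where the
$\zeta_n:L^2(G_n/K_n)\to L^2(G_{n+1}/K_{n+1})$ are $G_n$--equivariant
isometries. A representation of $G$ is {\bf lim--irreducible} if it is a
direct limit of irreducible representations of the $G_n$, $n\geqq n_0$, for
some $n_0$. Such a representation is irreducible.}\hfill$\diamondsuit$
\end{definition}

\begin{theorem}\label{mf}
Every strict direct system of Gelfand pairs has regular limits. Each of them
is multiplicity free, and is a direct integral of mutually inequivalent
irreducible representations of $G$.
\end{theorem}

\proof The group $G_n$ acts properly on $G_{n+1}/K_{n+1}$. By the slice
theorem \cite{Pa}, the orbit $G_n/K_n$ has an invariant open neighborhood
$G_n\times_{K_n}W$, where $W$ is an orthogonal $K_n$--module. Let $r$ be its
projection to $G_n/K_n$. Let $\chi\geqq0$ be the invariant function on it
given by a nonzero radial function in $C_c(W)$. If $dm$ is the invariant
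measure of $G_{n+1}/K_{n+1}$, then $r_*(\chi^2dm)$ is a nonzero invariant Radon
measure on $G_n/K_n$. After scaling $\chi$, the map
$\zeta_nf=\chi\cdot(f\circ r)$ is an equivariant isometry.

Now let $\pi$ be any regular limit, and $P_n$ the projection onto
$L^2(G_n/K_n)$. If $A$ and $A'$ commute with $\pi(G)$, then $P_nAP_n$ and
$P_nA'P_n$ lie in the commuting algebra of $G_n$ on $L^2(G_n/K_n)$, so they
commute. As $P_n\to1$ strongly, $AA'=A'A$.

Choose a countable subgroup $\Gamma\subset G$ with $\Gamma\cap G_n$ dense in
$G_n$ for all $n$. The algebra $\pi(\Gamma)'=\pi(G)'$ is commutative, so the
decomposition of $\pi|_\Gamma$ over it has irreducible, mutually inequivalent
constituents off a null set. Each $\pi|_{G_n}$ decomposes over the same
algebra, so almost all constituents extend continuously to $G$. See
\cite[\S\S8.3--8.5, 18.7]{D}.\qed

\section{Spherical Representations of a Commutative Nilmanifold}\label{sec3}

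In this section $N$ is a connected simply connected nilpotent Lie group, $K$
is a compact Lie group acting on it by automorphisms, $G=N\rtimes K$, and
$(G,K)$ is a Gelfand pair. Then $N$ is at most $2$--step nilpotent
\cite{BJR1}. We identify $G/K$ with $N$.
\medskip

Let $\rho_f$ be Kirillov's irreducible representation of $N$ for the
coadjoint orbit of $f\in\gn^*$, and let $\lambda$ be the left regular
representation of $N$. Write $\approx$ for quasi--equivalence. If $N'$ is a
closed connected subgroup of $N$, then by \cite{Ki} and \cite{CG}
\begin{equation}\label{orbit}
\lambda\approx\int_{\gn^*}\rho_f\,df\qquad\text{and}\qquad
\rho_f|_{N'}\approx\int_N\rho_{(hf)|_{\gn'}}\,dh .
\end{equation}
By Mackey's theory \cite{Ma}, an irreducible representation $\sigma$ of $G$
satisfies $\sigma|_N\approx\int_K\rho_{kf}\,dk$ for a unique orbit
$y=Gf\subset\gn^*$. We say that $\sigma$ {\sl lies over} $y$.
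\medskip

Let $S$ be the spectrum of the commutative algebra $L^1(N)^K$. Its points are
the bounded spherical functions $\phi_s$, with the topology of uniform
convergence on compact sets. They are positive definite \cite{BJR1}, and they
define mutually inequivalent irreducible representations $(\pi_s,\cH_s)$ of
$G$ with $K$--fixed unit vectors $\xi_s$. Every continuous $K$--invariant
positive definite function on $N$ is $\int\phi_s\,d\mu(s)$ for a unique
measure $\mu$, its {\sl Bochner measure}, and it generates the representation
$\int\pi_s\,d\mu(s)$ of $G$; see \cite[Chapter 9]{W1}. For a representation
$\rho$ of $N$, the action of $L^1(N)^K$ has a spectral measure $P_\rho$ on
$S$, with values in $\rho(N)''$, and
\begin{equation}\label{average}
\int_K\langle\rho(kh)u,u\rangle\,dk=\int_S\phi_s(h)\,\|P_\rho(ds)u\|^2 .
\end{equation}
In this language \cite[Theorem 8.7]{BJR1} reads as follows. The measure
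$P_{\rho_f}$ is atomic. The ranges of its atoms are the irreducible subspaces
for the projective action of the $K$--stabilizer of $\rho_f$. The countable set
$S(y)$ of atoms depends only on $y=Gf$, and $S$ is the disjoint union of the
$S(y)$. Consequently
\begin{equation}\label{atoms}
\text{if }\rho\approx\int\rho_f\text{ with all }f\in y,
\text{ then $P_\rho$ is atomic and its set of atoms is }S(y).
\end{equation}

Put $b_f(X,X')=f([X,X'])$. Then $Nf=f+b_f(\gn,\cdot)$, so the $G$--orbits are
closed and $\gn^*/G$ is a standard Borel space. The relation
$P_{\rho_f}(\{s\})\ne0$ is Borel in $(f,s)$. By the Lusin--Novikov theorem we
can, and do, enumerate $S(y)$ in a Borel manner.

\begin{lemma}\label{planch}
The Plancherel measure of $(G,K)$ has the same null sets as $P_\lambda$, and
its support is $S$. If $\nu$ is the image on $\gn^*/G$ of a probability
measure equivalent to Lebesgue measure, then
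$$L^2(G/K)\cong\int\cK(y)\,d\nu(y),\qquad\text{where }
\cK(y)=\bigoplus_{s\in S(y)}\cH_s .$$
\end{lemma}

\proof Godement's Plancherel theorem \cite[Chapter 9]{W1} gives
$L^2(G/K)\cong\int\pi_s\,d\mu(s)$. Thus $\mu(A)=0$ just when $P_\lambda(A)$
kills $L^2(N)^K$. That space contains an approximate identity, so its right
translates are total, and they are then killed too. Hence $\mu(A)=0$ if and
only if $P_\lambda(A)=0$. By (\ref{orbit}) this means that $A$ misses $S(Gf)$
for almost all $f$, which gives the decomposition. Finally $N$ is amenable, so
$\|\pi_s(\varphi)\|\leqq\|\lambda(\varphi)\|$ for $\varphi\in L^1(N)^K$, and
every $s$ is in the support of $P_\lambda$.\qed

Let $I=S(\gn)^G$, the algebra of invariant polynomials on $\gn^*$. Call $f$
{\sl generic} if $b_f$ has the maximal rank $2r$. Generic elements form a
conull $G$--invariant set.

\begin{lemma}\label{separate}
If $f$ is generic and $F(f')=F(f)$ for all $F\in I$, then $f'\in Gf$.
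\end{lemma}

\proof Define $q(f)=(b_f,\,f\wedge b_f^{\,r})\in
\Lambda^2\gn^*\oplus\Lambda^{2r+1}\gn^*$. This polynomial map is
$K$--equivariant. If $f$ is not generic then $b_f^{\,r}=0$. If $f$ is generic
then $\alpha\wedge b_f^{\,r}=0$ exactly when $\alpha\in b_f(\gn,\cdot)$. As
$b_f$ is constant on $Nf$, it follows that $q$ is $N$--invariant, and that
$q^{-1}(q(f))=Nf$ for generic $f$. Invariant polynomials separate the orbits
of a compact linear group. So the hypothesis gives $q(f')=q(kf)$ for some
$k\in K$, and $f'\in Nkf$.\qed

\section{Lim--Irreducible Decompositions}\label{sec4}

Now let $\{(G_n,K_n)\}$ be a strict direct system of pairs as in Section
\ref{sec3}, with $N_n\subset N_{n+1}$ and $K_n$ connected. An index $n$ marks
the objects attached to $G_n$. In particular
$I_n\subset S(\gn_n)\subset S(\gn_m)$ for $m\geqq n$. We write $p$ for
restriction of linear functionals. We begin with the obstruction.

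\begin{proposition}\label{obstruction}
Let $\int\pi_x\,dx$ be any direct integral decomposition of a regular limit
$\pi$. For almost every $x$ the following holds for all $n<m$. If some
irreducible $G_m$--subrepresentation of $\pi_x$ contains an irreducible
$G_n$--subrepresentation, then $I_n\subset I_m$.
\end{proposition}

\proof There are countably many pairs, so fix $n<m$ and suppose that
$F\in I_n\setminus I_m$. The set
$$A=\{f\in\gn_m^*\mid F\circ p\text{ is constant on }G_mf\}$$
is a proper $G_m$--invariant algebraic subset, so it is null. For $l\geqq m$
the representation of $N_m$ on $L^2(N_l)$ is a multiple of $\lambda_m$. By
(\ref{orbit}) the spectral measure of $\pi|_{N_m}$ on $\widehat{N_m}$
vanishes on $A/N_m$. The same is then true of $\pi_x|_{N_m}$ for almost all $x$.

For such an $x$ suppose that $\sigma\subset\sigma'\subset\pi_x$, where
$\sigma$ and $\sigma'$ are irreducible for $G_n$ and $G_m$ and lie over
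$G_nf$ and $G_mf'$. Then $f'\notin A$. By (\ref{orbit}),
$\sigma'|_{N_n}\approx\int_{G_m}\rho_{p(gf')}\,dg$. This representation
contains $\sigma|_{N_n}$, so $p(gf')\in G_nf$ for a set of $g$ of positive
measure. The analytic function $g\mapsto F(p(gf'))$ is constant on that set,
hence on the connected group $G_m$. Thus $f'\in A$, a contradiction.\qed

For the converse assume that $I_n\subset I_{n+1}$ for all $n$. If
$f\in\gn_n^*$ has generic restriction to $\gn_l$, $l\leqq n$, then Lemma
\ref{separate} shows that all of $G_nf$ restricts into one $G_l$--orbit. Let
$Y_n$ be the set of $G_n$--orbits whose elements have generic restriction to
every $\gn_l$, $l\leqq n$. Restriction now defines Borel maps
$p:Y_{n+1}\to Y_n$. A product Gaussian measure on $\varprojlim\gn_n^*$ gives a
probability measure $\nu$ on $Y=\varprojlim Y_n$, and Lemma \ref{planch}
applies to its marginals $\nu_n$.
\medskip

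Let $s'\in S_{n+1}$ and $s\in S_n$. Write $P_{s'}$ for the spectral measure
of $L^1(N_n)^{K_n}$ on $\cH_{s'}$, and put
$c(s',s)=\|P_{s'}(\{s\})\xi_{s'}\|^2$. This is the mass at $s$ of the Bochner
measure of $\phi_{s'}|_{N_n}$. If it is positive, then
$c(s',s)^{-1/2}P_{s'}(\{s\})\xi_{s'}$ is a $K_n$--fixed unit vector with
coefficient $\phi_s$. Sending $\xi_s$ to that vector defines a
$G_n$--equivariant isometry $j_{s',s}:\cH_s\to\cH_{s'}$. The matrix entries of
$P_{s'}$ are Borel kernels in $s'$, so $c$ and $j$ are Borel in $(s',s)$.

\begin{lemma}\label{branch}
If $y'\in Y_{n+1}$ and $s\in S_n(py')$, then $c(s',s)>0$ for some
$s'\in S_{n+1}(y')$.
\end{lemma}

\proof Fix $f'\in y'$. For $k\in K_{n+1}$ let $\rho^k$ be the representation
$h\mapsto\rho_{f'}(kh)$ of $N_n$. As $y'$ restricts into the single orbit
$py'$, (\ref{orbit}) and (\ref{atoms}) give $P_{\rho^k}(\{s\})\ne0$. Choose
an orthonormal basis $\{u_i\}$ for $\rho_{f'}$ with $u_i$ in the range of an
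atom $s'_i\in S_{n+1}(y')$. By (\ref{average}),
$\phi_{s'_i}(h)=\int_{K_{n+1}}\langle\rho^k(h)u_i,u_i\rangle dk$ on $N_n$. A
second use of (\ref{average}) gives
$$\sum_ic(s'_i,s)=\sum_i\int_{K_{n+1}}\|P_{\rho^k}(\{s\})u_i\|^2dk
=\int_{K_{n+1}}\tr P_{\rho^k}(\{s\})\,dk>0.$$
\qed

Let $b(s,y')$ be the first such $s'$ in our enumeration. The maps
$j_{b(s,y'),s}$ for different $s$ have orthogonal images, because the $\pi_s$
are inequivalent. So they sum to a $G_n$--equivariant isometry
$j_{y'}:\cK_n(py')\to\cK_{n+1}(y')$. Since $p_*\nu_{n+1}=\nu_n$,
\begin{equation}\label{zeta}
(\zeta_n\eta)(y')=j_{y'}\,\eta(py')
\end{equation}
is a $G_n$--equivariant isometry of $L^2(G_n/K_n)$ into
$L^2(G_{n+1}/K_{n+1})$.
\medskip

For $y=(y_n)\in Y$ put $\cK(y)=\varinjlim\cK_n(y_n)$. Consider the sequences
$(s_n)_{n\geqq n_0}$ with $s_n\in S_n(y_n)$ and $s_{n+1}=b(s_n,y_{n+1})$, and
identify two of them if they eventually agree. The classes $\sigma$ form a
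countable set $\Sigma(y)$, which we enumerate in a Borel manner by their
earliest representatives. Each class gives a lim--irreducible representation
$\pi_\sigma=\varinjlim\pi_{s_n}$. Sequences in different classes differ at
every index, so $\cK(y)$ is the orthogonal sum of the $\pi_\sigma$.

The limit of (\ref{zeta}) embeds in $\int_Y\cK(y)\,d\nu(y)$. Its image
contains every square integrable section with values in $\cK_n(y_n)$ that
depends on only one coordinate $y_m$, $m\geqq n$. These sections are total,
because the $y_m$ generate the Borel structure of $Y$. Hence
\begin{equation}\label{decomp}
\varinjlim\{L^2(G_n/K_n),\zeta_n\}\cong
\int_Y\ \bigoplus_{\sigma\in\Sigma(y)}\pi_\sigma\ d\nu(y).
\end{equation}
Finitely many initial maps do not affect a limit, and Theorem \ref{mf}
supplies them. Combining (\ref{decomp}) with Proposition \ref{obstruction} we
obtain

\begin{theorem}\label{criterion}
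Let $\{(N_n\rtimes K_n,K_n)\}$ be a strict direct system of commutative
nilmanifolds with $K_n$ connected. The following are equivalent.

{\rm 1.} $S(\gn_n)^{G_n}\subset S(\gn_{n+1})^{G_{n+1}}$ for all large $n$.

{\rm 2.} Some regular limit is a multiplicity free direct integral of
lim--irreducible representations.

{\rm 3.} Some regular limit has a direct integral decomposition whose
lim--irreducible constituents do not form a null set.

\noindent When they hold, {\rm(\ref{decomp})} is such a decomposition.
\end{theorem}

The first condition is easy to test on the centers $\gz_n$ of the $\gn_n$.

\begin{corollary}\label{centers}
Let $n<m$. If $I_n\subset I_m$, then $\gz_n$ is a $K_m$--stable subspace of
$\gz_m$. If $N_n$ has square integrable representations, then $I_n\subset I_m$
if and only if $\gz_n$ is a $K_m$--stable subspace of $\gz_m$ on which $K_n$
and $K_m$ have the same orbits.
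\end{corollary}

\proof Take an orthonormal basis $\{X_i\}$ of $\gz_n$ for a $K_n$--invariant
inner product. Then $\sum X_i^2\in I_n$. If $G_m$ fixes this tensor, it
preserves $\gz_n$ and acts on it orthogonally. The action of $N_m$ is also
unipotent, hence trivial. This proves the first assertion. In the square
integrable case the generic $N_n$--orbits are the sets $f+\gz_n^\perp$
\cite{MW}, so $I_n=S(\gz_n)^{K_n}$. Two compact linear groups have the same
invariants just when they have the same orbits.\qed

\begin{remark}\label{examples}{\rm
(a) Suppose that the $N_n$ have square integrable representations and a
common center $\gz$. The connected images of the $K_n$ in $GL(\gz)$ are
eventually constant, so the criterion holds. This covers the systems of
\cite[Theorems 5.10, 9.10, 9.17]{W2}, with no parabolic hypothesis.

(b) It also holds for the product of $n$ copies of the $3$--dimensional
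Heisenberg group with $K_n=U(1)^n$. Here $\dim[\gn_n,\gn_n]=n$.

(c) It fails for $\R^n\rtimes SO(n)$. It also fails, along every cofinal
sequence, for rows 1, 11a, 11b and 11c of \cite[Table 9.15]{W2}, because there
the center has a growing irreducible summand $\mathfrak{su}(n)$ or
$\H^{n\times m}$. For these four systems the multiplicity free assertion of
\cite[Theorem 9.20]{W2} is true, but the constituents cannot be
lim--irreducible.}\hfill$\diamondsuit$
\end{remark}

\section{The Unbounded Series, I: Spherical Functions}\label{sec5}

Vinberg's list \cite{V} of maximal irreducible pairs has five rows with
unbounded center. We number them as in \cite[Table 9.5]{W2}; in row 5 we take
$U(n)$, and in row 9 we omit the optional factor $U(1)$.
\medskip

Let $\F$ be $\R$, $\C$ or $\H$, acting on the right of the column space
$\F^n$. Put $\langle v,w\rangle=\Re v^*w$, and let $L_n$ be $O(n)$, $U(n)$ or
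$Sp(n)$. For imaginary $q\in\F$ let $\tau_q(v,w)=\Re(q\,v^*w)$. Each row is
given by a space $\cT_n=\cT'_n\oplus\cC$ of real alternating forms on $\F^n$:
one sets $\gz_n=\cT_n^*$ and $\gn_n=\F^n+\gz_n$, with $t([v,w])=t(v,w)$.
{\small
\begin{equation}\label{table}
\begin{tabular}{|c|c|c|l|c|c|c|c|c|}\hline
 & $K_n$ & $\F$ & forms in $\cT'_n$ & $\cC$ & $\cT^K$ & $d$ & $a$ & $M$\\ \hline\hline
1 & $SO(n)$ & $\R$ & $v^tAw$, $A^t=-A$ & $0$ & $0$ & 2 & 1 & $SO(2)$\\ \hline
5 & $U(n)$ & $\C$ & $\Re v^tAw$, $A^t=-A$ & $\R\tau_\bi$ & $\R\tau_\bi$ & 2 & 2 & $SU(2)$\\ \hline
6 & $SU(n)$, $n$ odd & $\C$ & $\Re v^tAw$, $A^t=-A$ & $0$ & $0$ & 2 & 2 & $SU(2)$\\ \hline
8 & $U(n)$ & $\C$ & $\Re\bi v^*Aw$, $A^*=A$ & $0$ & $\R\tau_\bi$ & 1 & 1 & $U(1)$\\ \hline
9 & $Sp(n)$ & $\H$ & $\Re\bi v^*Aw$, $A^*=A$ & $\R\tau_{\mathbf j}+\R\tau_{\mathbf k}$ & all $\tau_q$ & 1 & 2 & $Sp(1)$\\ \hline
\end{tabular}
\end{equation}}%
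Here $\cT^K$ is the space of $K$--invariant forms; the last three columns are
explained below. For $2\leqq n<m$ the $K_m$--span of $\gz_n$ contains all
brackets, so it is $\gz_m\ne\gz_n$. By Corollary \ref{centers} every row fails
the criterion, and we need other constituents.
\medskip

A {\sl spherical function} of $(G,K)$ is an extreme point of the set of
continuous $K$--invariant positive definite functions on $N=\bigcup N_n$ with
value $1$ at the identity. Equivalently, the representation of $G$ that it
generates is irreducible. Every element of $L_n$ extends to an element of
$K$, so we may work with the pairs $(N_n\rtimes L_n,L_n)$, $n$ even. These are
Gelfand pairs; in row 6 they are central quotients of those of row 5.
\medskip

For a real vector space $V$ let $F(V)=V+\Lambda^2V$ be the free $2$--step
nilpotent group, with product $(v,z)(v',z')=(v+v',z+z'+\frac12v\wedge v')$. A
linear map $g$ induces a homomorphism $h\mapsto gh$. We lift functions on
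$N_n$ to $F(\F^n)$, view alternating forms as functionals on $\Lambda^2V$, and
write $|t|$ for the operator norm. If $Q$ is a quadratic form, then by
\cite{MV}
\begin{equation}\label{gauss}
e^{it(z)-Q(v)/4}\text{ is positive definite}\iff
D(v,w):=Q(v)+Q(w)-2t(v,w)\geqq0\text{ for all }v,w.
\end{equation}
In particular $\phi^{\tau,\gamma}(v,z)=e^{i\tau(z)-\gamma|v|^2/4}$ is positive
definite for $\tau\in\cT^K$ and $\gamma\geqq|\tau|$.
\medskip

The other factors come from the {\sl block} $B=\F^d$, of real dimension $2a$.
Let $\theta_0\in\cT'_d$ have matrix
$A=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in rows 1, 5, 6
and $A=1$ in rows 8, 9. Put $\Theta=\R\theta_0+\cC$. The group $M$ fixes every
$\theta\in\Theta$ and is transitive on the unit sphere of $B$. So a nonzero
$\theta$ has the form $|\theta|\langle J\cdot,\cdot\rangle$, with $J$ an
orthogonal complex structure, and $M$ acts on $(B,J)\cong\C^a$ as $U(1)$ or
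$SU(2)$. The spaces $\cP_m(B)$ of homogeneous polynomials of degree $m$ in
Fock space are therefore irreducible and inequivalent under $M$. Put
$\ell^{(r)}_m(u)=e^{-u}\,{}_1F_1(-m;r;2u)$. The normalized trace of the Fock
representation on $\cP_m(B)$ is the $M$--spherical function \cite{BJR2}
$$\psi_{\theta,m}(v,z)=e^{i\theta(z)}\,\ell^{(a)}_m(|\theta|\,|v|^2/4)
\qquad\text{on }F(B).$$
The same formula, with $\ell_m^{(r)}$, gives the normalized trace on
$\cP_m(\C^r)$ for any $r$.
\medskip

Let $g$ be a random $d\times\infty$ matrix over $\F$ with independent centered
isotropic Gaussian entries, normalized by $\E\,g^*g=1$. Write $g_1,g_2,\dots$
for independent copies. Define
$$\phi_{\theta,m}(h)=\E\,\psi_{\theta,m}(gh),\qquad
\bar\theta=\E\,(\theta\circ g)\in\cT^K,\qquad
e(\theta,m)=|\theta|\,(2m+a)/a .$$
Note that $|\bar\theta|\leqq|\theta|\leqq e(\theta,m)$. The function
$\phi_{\theta,m}$ is $K$--invariant and positive definite on $F(\F^\infty)$.
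For real $x$ the function $\phi_{x,m}:=\phi_{x\theta_0,m}$ descends to $N$,
since $\theta_0\circ g\in\cT'_n$ on $\F^n$. In rows 1, 5, 6, exchanging the two
rows of $g$ shows that $\phi_{-x,m}=\phi_{x,m}$.

\begin{lemma}\label{closed}
Let $\Delta=\E\,e^{i\theta(gz)}$, $\sigma=\Delta^{-1}\E\,(|gv|^2e^{i\theta(gz)})$
and $\beta=|\theta|\sigma/4a$. Then
\begin{equation}\label{formula}
\phi_{\theta,m}(v,z)=\Delta\,(1-\beta)^m(1+\beta)^{-m-a}.
\end{equation}
For $(v,z)$ in a compact subset of $F(\F^p)$ and $|\theta|$ small, uniformly
in $m$,
\begin{equation}\label{estimate}
\log\phi_{\theta,m}(v,z)=i\bar\theta(z)-\tfrac14e(\theta,m)|v|^2
+O\bigl(|\theta|\,e(\theta,m)\bigr).
\end{equation}
\end{lemma}

\proof We may assume $v\ne0$. As $\theta(gz)$ is a real quadratic form in
$g$, the law of $g$ weighted by $e^{i\theta(gz)}$ is $\Delta\ne0$ times a
complex Gaussian density, whose covariance has positive definite real part.
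The same holds for its image under $g\mapsto gv\in B$. That image is
$M$--invariant, so it is $\Delta\,(a/\pi\sigma)^ae^{-a|w|^2/\sigma}dw$, with
$\Re\sigma>0$. For real $\sigma$, termwise integration gives
\begin{equation}\label{gamma}
\int_{\C^r}\ell^{(r)}_m(|\theta|\,|w|^2/4)\,(a/\pi\sigma)^re^{-a|w|^2/\sigma}dw
=(1-\beta)^m(1+\beta)^{-m-r},
\end{equation}
and this extends analytically to $\Re\sigma>0$. Taking $r=a$ proves
(\ref{formula}). Now $\log\Delta=i\bar\theta(z)+O(|\theta|^2)$ and
$\sigma=|v|^2+O(|\theta|)$, while
$m\log(1-\beta)-(m+a)\log(1+\beta)=-(2m+a)(\beta+O(|\beta|^2))$. This gives
(\ref{estimate}).\qed

Let $\Omega$ be the set of all $\omega=(\tau,\gamma,(x_j,m_j)_j)$ with
$$\tau\in\cT^K,\qquad\gamma\geqq|\tau|,\qquad x_j\in\R\setminus\{0\},\qquad
m_j\in\{0,1,2,\dots\},\qquad\sum_j|x_j|(2m_j+a)<\infty .$$
The sequence of {\sl blocks} $(x_j,m_j)$ may be empty, finite or infinite. We
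normalize it in three ways. In rows 1, 5, 6 all $x_j>0$. The $|x_j|$ are
nonincreasing, with positive values first at ties. And $m_j=0$ whenever
$x_j=x_{j-1}$. Then $\Omega$ is a standard Borel space. By (\ref{estimate}),
\begin{equation}\label{product}
\phi_\omega=\phi^{\tau,\gamma}\prod_j\phi_{x_j,m_j}
\end{equation}
converges uniformly on compact sets. The normalizations lose nothing, because
(\ref{formula}) gives $\phi_{x,m}\phi_{x,m'}=\phi_{x,m+m'}\phi_{x,0}$.

For example, in row 1 identify $v\wedge w$ with the matrix $vw^t-wv^t$ and put
$A_j=1-x_j^2z^2/4$. Two Gaussian integrations give
$$\phi_\omega(v,z)=e^{-\gamma|v|^2/4}\prod_j(\det A_j)^{-1/2}\,
\frac{(1-\frac14x_j\,v^tA_j^{-1}v)^{m_j}}{(1+\frac14x_j\,v^tA_j^{-1}v)^{m_j+1}}\,.$$

\begin{lemma}\label{compact}
For a sequence of even $n\to\infty$ let
$\Phi_n=\prod_{j=1}^{n/d}\phi_{\theta_{n,j},m_{n,j}}$, where the
$\cC$--component of $\theta_{n,j}\in\Theta$ is independent of $j$. Suppose that
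$E_n:=\sum_je(\theta_{n,j},m_{n,j})\to E<\infty$. Then a subsequence converges
uniformly on compact sets to some $\phi_\omega$ with
$\gamma+\sum_je(x_j\theta_0,m_j)=E$.
\end{lemma}

\proof Arrange that $|\theta_{n,j}|$ is nonincreasing in $j$, so
$|\theta_{n,j}|\leqq E_n/j$. The common $\cC$--component is $O(1/n)$. After
passing to a subsequence, $\theta_{n,j}\to x_j\theta_0$ for every $j$, and
$\sum_j\bar\theta_{n,j}\to T$. If $x_j\ne0$ then $m_{n,j}$ is bounded, and we
may take it eventually equal to some $m_j$. Summing over the $j$ with
$x_j\ne0$, put
$$\gamma=E-\sum e(x_j\theta_0,m_j),\qquad\tau=T-\sum x_j\bar\theta_0 .$$
Fix $\delta>0$ different from all $|x_j|$. The factors of $\Phi_n$ with
$|x_j|>\delta$ are finite in number, and they converge to the corresponding
$\phi_{x_j,m_j}$. The others have $|\theta_{n,j}|<\delta$ for large $n$. Their
sums $\sum\bar\theta_{n,j}$ and $\sum e(\theta_{n,j},m_{n,j})$ converge to
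$$\tau+\sum_{0<|x_j|<\delta}x_j\bar\theta_0\qquad\text{and}\qquad
\gamma+\sum_{0<|x_j|<\delta}e(x_j\theta_0,m_j).$$
The norm of the first sum is at most the second, and $\delta\to0$ gives
$|\tau|\leqq\gamma$. By (\ref{estimate}), the product of these other factors
eventually differs from $\phi^{\tau,\gamma}\prod_{0<|x_j|<\delta}\phi_{x_j,m_j}$
by $O(\delta)$ on a given compact set. Let $\delta\to0$.\qed

\begin{theorem}\label{spherical}
For each row of {\rm Table \ref{table}}, $\omega\mapsto\phi_\omega$ is a
bijection of $\Omega$ onto the set of spherical functions of $(G,K)$. The
corresponding representations $\pi_\omega$ are irreducible and mutually
inequivalent, and each has exactly one $K$--fixed line $\C\xi_\omega$.
\end{theorem}

\proof {\sl Irreducibility.} Let $h\in F(\F^p)$ and $h'\in F((\F^p)^\perp)$.
Then $gh$ and $gh'$ are independent and have $M$--invariant laws. The
functional equation of $\psi_{\theta,m}$ gives
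$\phi_{\theta,m}(hh')=\phi_{\theta,m}(h)\phi_{\theta,m}(h')$. The same identity
is clear for $\phi^{\tau,\gamma}$, so it holds for $\phi_\omega$. Choose
$k\in K$ with $k\F^p\perp\F^p$. It follows that
$\langle\pi_\omega(k)\eta,\eta\rangle=|\langle\eta,\xi_\omega\rangle|^2$ for
$\eta$ in the span of $\pi_\omega(N_p)\xi_\omega$. Approximating a $K$--fixed
vector by such $\eta$, we see that it is a multiple of $\xi_\omega$. As
$\xi_\omega$ is cyclic, $\pi_\omega$ is irreducible, and its class determines
$\phi_\omega$.
\smallskip

{\sl Injectivity.} Let $v_1$ be the first basis vector. In rows 1, 5, 6 put
$z_0=0$ and $\kappa(x)=a$. In rows 8, 9 put $z_0=v_1\bi\wedge v_1$, so that
$\theta_0(gz_0)=|gv_1|^2$, and put $\kappa(x)=a-ix$. At $(\sqrt u\,v_1,z_0)$
the factor $\phi_{x,m}$ has $\beta=|x|u/4\kappa(x)$. Thus
$u\mapsto\phi_\omega(\sqrt u\,v_1,z_0)$ extends meromorphically to $\C$.
Suppose that the value $x$ occurs $k_x$ times among the $x_j$, with total
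degree $m_x$. It contributes a zero of order $m_x$ at $4\kappa(x)/|x|$ and a
pole of order $m_x+ak_x$ at $-4\kappa(x)/|x|$. All these points are distinct,
and there are no other zeros or poles. So $\phi_\omega$ determines the blocks.
Dividing by their product near the identity, we recover $\tau$ and $\gamma$.
\smallskip

{\sl Completeness.} Let $n$ be even. Almost every $t\in\cT_n$ is
nondegenerate. By the normal forms of skew and hermitian matrices, $t$ is
$L_n$--conjugate to a sum $\bigoplus t_j$ on $B^{n/d}$, where the
$t_j\in\Theta$ have a common $\cC$--component. Under $M^{n/d}$ its Fock space
is the sum of the inequivalent irreducible subspaces
$\bigotimes\cP_{m_j}(B)$. Each atom of $P_{\rho_t}$ is therefore a sum of such
subspaces. By (\ref{average}) the spherical functions over $t$ have the form
\begin{equation}\label{finite}
\phi_n(h)=\int_{L_n}\prod_j\psi_{t_j,m_j}\bigl((lh)_j\bigr)\,dl,
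\end{equation}
where $(\cdot)_j$ is projection to the $j$th block. By Lemma \ref{planch} they
are dense among the bounded spherical functions of $(N_n\rtimes L_n,L_n)$.

Olshanski's approximation theorem (\cite[Theorem 22.10]{O},
\cite[Theorem 3.5]{OV}) says that a spherical function of a direct limit of
Gelfand pairs is a limit, uniformly on compact sets, of positive definite
spherical functions of the terms. So any spherical function $\phi$ of $(G,K)$
is such a limit of functions (\ref{finite}).

Fix $p$. Stack the first $p$ columns of $\sqrt{d/n}\,g_j$,
$1\leqq j\leqq n/d$, to form an $n\times p$ matrix $\bg$. For $n\geqq p$ its
polar decomposition is $\bg=ur_n$, where $u$ is a uniformly distributed
isometry $\F^p\to\F^n$ independent of $r_n=(\bg^*\bg)^{1/2}$. Hence
$$\Phi_n(h):=\prod_j\phi_{(d/n)t_j,m_j}(h)=\E\prod_j\psi_{t_j,m_j}((\bg h)_j)
=\E\,\phi_n(r_nh)\qquad\text{for }h\in F(\F^p).$$
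By the law of large numbers $r_n\to1$ in probability. Since
$|\phi_n|\leqq1$, we get $\Phi_n\to\phi$ uniformly on compact sets.

The numbers $E_n$ of Lemma \ref{compact} are bounded. Otherwise $E_n\to\infty$
along a subsequence, and $\Phi_n(E_n^{-1/2}v,E_n^{-1}z)\to1$. But these
functions satisfy Lemma \ref{compact} with $E=1$, so they have a limit point
$\phi_\omega$ with nontrivial $\omega$. That contradicts injectivity. Now Lemma
\ref{compact} shows that $\phi=\phi_\omega$ for some $\omega$.\qed

\section{The Unbounded Series, II: Regular Limits}\label{sec6}

For a probability measure $\mu$ on $\Omega$ put
$\pi_\mu=\int\pi_\omega\,d\mu(\omega)$, $\xi=(\xi_\omega)$ and
$\phi_\mu=\int\phi_\omega\,d\mu(\omega)$. The $K$--fixed vectors of $\pi_\mu$
form $L^2(\Omega,\mu)\xi$, and the projection onto them lies in
$\pi_\mu(G)''$. It compresses $\pi_\mu(h)$ to multiplication by
$\phi_\omega(h)$. Countably many of these functions separate the points of
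$\Omega$, so they generate $L^\infty(\Omega,\mu)$. Thus $\xi$ is cyclic.

Conversely, Rabaoui's Bochner theorem \cite{R} says that every normalized
continuous $K$--invariant positive definite function is a unique mixture of
spherical functions. By Theorem \ref{spherical}, the $\pi_\mu$ are exactly the
representations of $G$ with a cyclic $K$--fixed vector. It remains to see which
of them are regular limits.
\medskip

A continuous positive definite function $\phi$ on $N_n$ has a {\sl central
measure} $\nu$ on $\cT_n$, given by $\phi(0,z)=\int e^{it(z)}d\nu(t)$. For
$\phi_\omega$ it is the law $\nu_n^\omega$ of the restriction to $\F^n$ of the
random form
\begin{equation}\label{random}
t=\tau+\sum_jx_j\,\theta_0\circ g_j .
\end{equation}
For $\phi_\mu$ it is $\nu_n^\mu=\int\nu_n^\omega\,d\mu(\omega)$.

\begin{lemma}\label{law}
Suppose that $\omega$ has infinitely many blocks. Then the $\cT'_n$--component
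of {\rm(\ref{random})} has an absolutely continuous law. That law is equivalent
to Lebesgue measure in rows $1,5,6$, and also in rows $8,9$ if the $x_j$ take
each sign infinitely often. For even $n$, $\nu_n^\omega$ is carried by the
nondegenerate forms.
\end{lemma}

\proof Consider the polynomial map $(g_j)\mapsto\sum x_j\,\theta_0\circ g_j$
to $\cT'_n$ defined by finitely many blocks. By the normal forms, its image has
interior points once there are $n$ blocks. It is then a submersion almost
everywhere, so it has an absolutely continuous image measure. Under the
further hypotheses we can choose the blocks so that the map is onto. Then
almost every point is a regular value with nonempty preimage, so sets of
positive measure have preimages of positive measure. Adding an independent
summand preserves both conclusions. Finally, the $\cC$--component of $t$ is
constant, and the Pfaffian is a nonzero polynomial on each coset of $\cT'_n$.
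\qed

Fix an even $n$. For nondegenerate $t$ let $\rho_t$ be the irreducible
representation of $N_n$ with central character $e^{it}$. If the central measure
$\nu$ of $\phi$ is carried by such $t$, the Stone--von Neumann theorem gives
$$\phi(h)=\int\tr\bigl(R_t\,\rho_t(h)\bigr)\,d\nu(t),$$
with essentially unique positive operators $R_t$ of trace $1$. Call $\phi$
{\sl full} if almost every $R_t$ is injective. Write $\phi\succeq\phi'$ if
$\phi-c\phi'$ is positive definite for some $c>0$ and the two central measures
are equivalent. This relation is preserved under multiplication by positive
definite functions. The operator valued measure $R_t\,d\nu(t)$ is additive in
$\phi$. So mixtures of full functions are full, and $\phi$ is full whenever
$\phi\succeq\phi'$ with $\phi'$ full.

\begin{lemma}\label{noise}
Let $\chi$ be a normalized continuous positive definite function on $N_n$ whose
central measure is the point mass at a nondegenerate $t$. Then
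$e^{-\delta|v|^2}\chi(v,z)$ is full for every $\delta>0$.
\end{lemma}

\proof Write $\chi=\tr(R\rho_t)$ and $e^{-\delta|v|^2}=\int e^{it(u,v)}d\kappa(u)$,
with $\kappa$ a nondegenerate Gaussian measure on $\F^n$. The product
corresponds to the operator $\int\rho_t(u)R\rho_t(u)^{-1}d\kappa(u)$. Its kernel
$\bigcap_u\rho_t(u)\ker R$ is a proper invariant subspace, hence zero.\qed

\begin{lemma}\label{vacuum}
Let $k=8n$. Let $(x_j,m_j)$, $1\leqq j\leqq k$, be blocks of the same sign, and
let $x$ be an $x_j$ of least absolute value. Then
$\prod\phi_{x_j,m_j}\succeq\phi_{x,0}^{\,k}$ on $N_n$.
\end{lemma}

\proof We have
$\psi_{x_j\theta_0,m}(gh)=\psi_{x\theta_0,m}(\sqrt{x_j/x}\;gh)$. On $\F^n$ the
Gaussian density of $\sqrt{x_j/x}\,g$ is bounded below by a positive multiple of
that of $g$, and the two laws are equivalent. So
$\phi_{x_j,m_j}\succeq\phi_{x,m_j}$, and we may assume that all $x_j=x$.

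Put $l=\sum m_j$ and $\bg=(g_1,\dots,g_k):\F^n\to B^k$. Let $\Psi_l$ be the
normalized trace on $\cP_l(B^k)$ for the form $\bigoplus x\theta_0$. By
(\ref{formula}), and by (\ref{gamma}) with $r=ak$,
$$\prod_j\phi_{x,m_j}(h)=\Delta^k(1-\beta)^l(1+\beta)^{-l-ak}=\E\,\Psi_l(\bg h).$$
The image of $\bg$ lies in a complex subspace $W\subset B^k$ of dimension
$4n<ak$, and $\cP_l(B^k)\supset\cP_0(W)\otimes\cP_l(W^\perp)$. Therefore
$\Psi_l-c\Psi_0$ is positive definite on $F(W)$, where
$c=\dim\cP_l(W^\perp)/\dim\cP_l(B^k)>0$ does not depend on $W$. Take
expectations. The central measure does not depend on $l$.\qed

Keep $k=8n$, and suppose that $\omega$ has infinitely many blocks. In rows 1,
5, 6 call every such $\omega$ {\sl good}. In rows 8, 9 call it good if either
\smallskip

(a) at least $k$ of the $x_j$ are positive and at least $k$ are negative, or

(b) at least $k$ of the $x_j$ have some sign $\epsilon$, and $\tau$ is not a
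nonnegative multiple of $\epsilon\tau_\bi$.

\begin{proposition}\label{good}
If $\omega$ is good then $\phi_\omega|_{N_n}$ is full.
\end{proposition}

\proof In rows 1, 5, 6 we may change the signs of the $x_j$, so these rows
fall under (a). By Lemma \ref{vacuum}, $\phi_\omega\succeq\phi'\chi$, where
$\chi$ is the product of the remaining blocks and
$$\phi'=\phi^{\tau,\gamma}\phi_{x,0}^{\,k}\phi_{x',0}^{\,k}\ \ (x>0>x')
\text{ in case (a)},\qquad
\phi'=\phi^{\tau,\gamma}\phi_{x,0}^{\,k}\ \ (\epsilon x>0)\text{ in case (b)}.$$
The function $\phi'$ is the expectation of a random function (\ref{gauss}).
Write $\theta_0=\langle J\cdot,\cdot\rangle$, and
$\tau=|\tau|\langle J_\tau\cdot,\cdot\rangle$ if $\tau\ne0$. The form $D$ of
(\ref{gauss}) is the sum of
$(\gamma-|\tau|)(|v|^2+|w|^2)+|\tau|\,|w-J_\tau v|^2$ and, for each factor
$\phi_{x,0}$, a term $|x|\,|g_jw-({\rm sgn}\,x)Jg_jv|^2$. We claim that $D$ is
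almost surely definite on $\F^n\oplus\F^n$.

In case (a), pair the positive factors with the negative ones. A fixed
$(v,w)\ne0$ cannot satisfy both $gw=Jgv$ and $g'w=-Jg'v$ for all $g,g'$, so
almost surely it fails one of them. Thus each pair almost surely lowers the
dimension of the kernel of $D$, until it is zero. As $\dim_\R(\F^n\oplus\F^n)
\leqq k$, the claim follows. In case (b), $J$ is right multiplication by
$-\bi$, which commutes with the $g_j$. So $D(v,w)=0$ almost surely forces
$w=\epsilon Jv$, and it also forces $w=J_\tau v$. But $\epsilon J$ and $J_\tau$
are right multiplications by different scalars, so $v=w=0$.

When $D$ is definite, (\ref{gauss}) still holds with $Q(v)-4\delta|v|^2$ in
place of $Q(v)$, for some $\delta>0$. Disintegrate $\chi$ over its central
measure. This exhibits $\phi'\chi$ as a mixture of functions
$e^{-\delta|v|^2}\chi'$, where $\chi'$ is positive definite with central measure
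at one point. Almost all of those points are nondegenerate, by Lemma
\ref{law}. Now Lemma \ref{noise} shows that $\phi'\chi$ is full, and hence so
is $\phi_\omega$.\qed

We can now show that the center alone decides which $\pi_\mu$ are regular
limits.

\begin{theorem}\label{regular}
For each row of {\rm Table \ref{table}}, the regular limits that have a cyclic
$K$--fixed vector are, up to equivalence, exactly the representations
$\pi_\mu=\int_\Omega\pi_\omega\,d\mu(\omega)$ such that $\nu_n^\mu$ is equivalent
to Lebesgue measure on $\cT_n$ for every $n$. In that case $\mu$--almost every
$\omega$ has infinitely many blocks.
\end{theorem}

\proof In a regular limit the group $Z_n=\exp\gz_n$ has Lebesgue spectral
type, as it does on every $L^2(N_m)$, $m\geqq n$. In $\pi_\mu$ its spectral type
is that of $\nu_n^\mu$, because $Z_n$ is central in $N$ and $\xi$ is cyclic for
$N$. So the condition is necessary.

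Now assume the condition. If $\omega$ has at most $l$ blocks, then
(\ref{random}) lies in the image of a fixed polynomial map from a space of
dimension $O(ln)$. That image is null in $\cT_n$ for large $n$. So almost every
$\omega$ has infinitely many blocks.

Fix an even $n$, and let $\phi'$ be the integral of $\phi_\omega|_{N_n}$ over the
good $\omega$. It is full by Proposition \ref{good}. In rows 1, 5, 6 it equals
$\phi_\mu|_{N_n}$. In rows 8, 9 let $O\subset\cT_{n+2k}$ be the open set where
the hermitian matrix $A$ has at least $k$ eigenvalues of each sign. Suppose
that $\omega$ has infinitely many blocks of sign $\epsilon$ and is not good.
Then $\tau$ is a nonnegative multiple of $\epsilon\tau_\bi$, and fewer than $k$
blocks have sign $-\epsilon$. So the matrix of (\ref{random}) has fewer than $k$
eigenvalues of sign $-\epsilon$, and $\nu_{n+2k}^\omega(O)=0$. Thus the central
measure of $\phi'$ dominates the projection of $\nu^\mu_{n+2k}|_O$ to $\cT_n$.
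That projection is equivalent to Lebesgue measure, because the open set $O$
maps onto $\cT_n$. Hence $\phi_\mu|_{N_n}\succeq\phi'$.

In every row, then, $\phi_\mu|_{N_n}$ is full and its central measure is
equivalent to Lebesgue measure. By (\ref{orbit}) this says that it is a faithful
normal state of $\lambda_n(N_n)''$. The same follows for odd $n$ by restriction
from $N_{n+1}$. By (\ref{average}) the Bochner measure of $\phi_\mu|_{N_n}$ for
$(G_n,K_n)$ is this state composed with $P_{\lambda_n}$. By Lemma \ref{planch} it
is equivalent to the Plancherel measure. So the closed span $V_n$ of
$\pi_\mu(G_n)\xi$ is isomorphic to $L^2(G_n/K_n)$. The $V_n$ increase and have
dense union, so $\pi_\mu$ is a regular limit.\qed

Lemma \ref{law} makes the condition of Theorem \ref{regular} concrete.

\begin{corollary}
{\rm 1.} In rows $1$ and $6$, $\pi_\mu$ is a regular limit if and only if
$\mu$--almost every $\omega$ has infinitely many blocks.

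{\rm 2.} In row $5$, it is a regular limit if and only if, in addition, the law
of $\tau$ is equivalent to Lebesgue measure on $\cC$.

{\rm 3.} In rows $8$ and $9$, it is a regular limit whenever almost every
$\omega$ has infinitely many blocks of each sign and the $\cC$--component of
$\tau$ has a law equivalent to Lebesgue measure on $\cC$.
\end{corollary}

In particular rows 1, 6 and 8 each have a continuum of mutually inequivalent
{\sl irreducible} regular limits $\pi_\omega$, and none of these is
lim--irreducible. Rows 5 and 9 have regular limits
$\int_\cC\pi_{(c,|c|,(x_j,m_j))}\,dc$.

\end{document}
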